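\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\HF}{\mathsf F}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
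\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{Depth and Discrepancies of Cox Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a klt log Calabi-Yau pair over $\C$ such that $X$ is a Mori Dream Space. We compute the depth of the Cox ring of $X$ and determine exactly when it is Gorenstein. It is Gorenstein whenever $\kappa(X,-K_X)\geq\dim X-1$, and whenever $X$ is a K3 surface. We also determine when the Cox ring of a smooth Fano variety has terminal singularities.
\end{abstract}
\maketitle

\section{Introduction}

The Cox ring of a projective variety collects the sections of all its divisors in one multigraded ring. Its singularities reflect both the singularities of the variety and the positivity of the anticanonical class. We work over $\C$.

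\begin{definition}
Let $X$ be a normal projective variety with finitely generated class group. Its Cox ring is
\[
\Cox(X)=\bigoplus_{D\in\Cl(X)}H^0(X,\OO_X(D)),
\]
with the multiplication of \cite[\S1.4]{ADHL}. We call $X$ a Mori Dream Space if it is $\Q$-factorial and $\Cox(X)$ is finitely generated.
\end{definition}

We write $n=\dim X$ and $\rho$ for the rank of $\Cl(X)$, so that $\Cox(X)$ has dimension $n+\rho$. Depth is measured at the homogeneous maximal ideal, and Gorenstein rings are Cohen-Macaulay by definition.

Brown \cite{Br} proved that the Cox ring of a $\Q$-factorial log Fano pair is log terminal, hence Cohen-Macaulay, and that the Cox ring of a smooth Fano variety is Gorenstein and canonical. Log terminality, and its converse, were also proved by Gongyo, Okawa, Sannai, and Takagi \cite{GOST} and by Kawamata and Okawa \cite{KO}. Braun \cite{Bra} extended the Gorenstein canonical property to all varieties of Fano type. For log Calabi-Yau Mori Dream Spaces the Cox ring is log canonical \cite{Br,KO}, but an example of Gongyo recorded in \cite{Br} shows that it need not be Cohen-Macaulay.

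Our main theorem determines how far the Gorenstein property extends among klt log Calabi-Yau pairs. Each facet $F$ of the effective cone $\Eff(X)$ gives a birational contraction $X\dashrightarrow X'$ followed by a fibration $X'\to Y$ of relative Picard number one \cite{HK}. The torsion in the class group of the generic fiber defines an abelian cover $G_F$ of the geometric generic fiber, \'etale in codimension one. The construction is given in section \ref{CY}.

\begin{theorem}\label{main}
Let $X$ be a Mori Dream Space, and suppose that $(X,\Delta)$ is klt with $\Delta\geq0$ and $K_X+\Delta\sim_\Q0$. Put $\kappa=\kappa(X,-K_X)$.
\begin{enumerate}
\item The ring $\Cox(X)$ is Gorenstein, or equivalently Cohen-Macaulay, if and only if every facet $F$ of $\Eff(X)$ containing $-K_X$ satisfies
\[
H^i(G_F,\OO_{G_F})=0\quad\text{for }0<i<\dim G_F.
\]
\item We have $\depth\Cox(X)\geq\rho+\min\{n,\kappa+1\}$. In particular $\Cox(X)$ is Gorenstein if $\kappa\geq n-1$. For all $0\leq\kappa\leq n-2$ there are examples where equality holds.
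\end{enumerate}
\end{theorem}

Varieties of Fano type are the case $\kappa=n$, in which no facet contains $-K_X$. Theorem \ref{depth} gives the exact depth in all cases. The main content of (1) is that only fibrations of relative Picard number one need be tested, whatever the Picard number of $X$.

\begin{corollary}\label{K3}
The Cox ring of every Mori dream K3 surface is Gorenstein.
\end{corollary}

The same statement fails for simply connected Calabi-Yau threefolds (Example \ref{threefold}).

Our second theorem says when ``canonical'' in Brown's theorem can be improved to ``terminal''. By an \emph{integral movable class} we mean a homomorphism $\gamma:\Cl(X)\to\Z$, written $D\mapsto\gamma\cdot D$, which is nonnegative on effective divisors.

\begin{theorem}\label{terminal}
Let $X$ be a $\Q$-factorial terminal Fano variety.
\begin{enumerate}
\item The exceptional divisors of discrepancy zero over $\Spec\Cox(X)$ are in bijection with the integral movable classes $\gamma$ such that $\gamma\cdot(-K_X)=1$. Thus $\Cox(X)$ is terminal if and only if there is no such class.
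\item If $X$ is smooth of index $i_X$, every divisor centered in the singular locus of $\Spec\Cox(X)$ has discrepancy at least $i_X-1$. In particular $\Cox(X)$ is terminal if $i_X\geq2$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} weakens the ampleness in the definition of a log Fano pair. One can instead weaken the klt condition.

\begin{theorem}\label{lcfano}
Let $X$ be a Mori Dream Space, and suppose that $(X,\Delta)$ is lc with $\Delta\geq0$ and $-(K_X+\Delta)$ ample. Then
\[
\depth\Cox(X)=\rho+\min_{x,D}\depth\OO_X(D)_x,
\]
where $x$ runs over closed points and $D$ over Weil divisors. In particular, if $X$ is locally factorial and Cohen-Macaulay, then $\Cox(X)$ is Gorenstein.
\end{theorem}

We do not give a closed formula when both conditions are weakened at once. Examples \ref{bundle} and \ref{join} show that both parts of Theorem \ref{main} are false for lc pairs, and that the failure of the Cohen-Macaulay property can then be confined to the vertex in any Picard number.

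The proof of Theorem \ref{main} has three steps. A discrepancy formula shows that the lc centers of $\Spec\Cox(X)$ correspond to the proper faces of $\Eff(X)$ containing $-K_X$. Hodge theory reduces the depth to the torus invariant local cohomology at the generic points of these centers. Finally we compute that cohomology using the Beauville-Bogomolov decomposition and unique factorization in the Cox ring. A cup product argument then shows that only facets matter.

Several ingredients adapt earlier ideas. The discrepancy formula is a version of the formulas for varieties with torus action in \cite{LS}; compare also \cite{KO}. The Hodge theoretic step is an analogue of a theorem of Alexeev and Hacon \cite{AH}, and uses mixed Hodge modules in the manner of Park \cite{Pa}. Depth at isolated lc centers was studied by Fujino \cite{Fu} and Chou \cite{Ch}. Our spectral sequence is modelled on Ishida's complex for semigroup rings, and the use of holonomy to study fibrations goes back to Koll\'ar and Larsen \cite{KL}.

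Section \ref{mds} contains the discrepancy formula, and section \ref{fano} applies it to Fano varieties. In section \ref{sing} we carry out the reduction to lc centers and prove Theorem \ref{lcfano}. Section \ref{CY} computes the depth, and section \ref{final} finishes the proofs and gives examples.

\section{Mori Dream Spaces}\label{mds}

Let $X$ be a Mori Dream Space with function field $\K$. Put $R=\Cox(X)$, $Z=\Spec R$ and $H=\Hom(\Cl(X),\Gm)$, and let $T$ be the identity component of $H$. We use the following facts from \cite[\S\S1.5--1.6]{ADHL}. The variety $Z$ is normal. The sections of ample divisors have no common zero exactly on an open set $\widehat X\subset Z$, and $X$ is the geometric quotient $\widehat X/H$. Over $X_{\rm reg}$ this quotient is an $H$-torsor, whose complement in $Z$ has codimension at least two. A nonzero homogeneous $f\in R$ defines an effective divisor $D_f$ on $X$ of class $\deg f$, whose pullback is the divisor of $f$. Every effective divisor arises in this way. We extend the notation to homogeneous fractions.

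We write $A_X(v)$ for the log discrepancy of a valuation $v=c\ord_E$, with $c\geq0$. Thus $A_X(v)=c(1+a(E,X))$, and the trivial valuation has log discrepancy zero.

For a face $F$ of $\Eff(X)$ put $R_F=\bigoplus_{D\in F}R_D$ and $W_F=\Spec R_F$. The ring $R_F$ is both a subring and a quotient of $R$, so $W_F$ is a closed subvariety of $Z$ with a retraction $Z\to W_F$. A primitive integral movable class $\gamma$ defines a grading of $R$, and the lowest degree of an element defines a divisorial valuation $w_\gamma$. Its center is $W_F$ for $F=\Eff(X)\cap\gamma^\perp$.

\begin{theorem}\label{discrep}
The canonical module of $R$ is free, with a generator of $T$-weight $-K_X$. Let $w$ be the valuation of a $T$-invariant prime divisor over $Z$, and let $v=w|_\K$. There is a unique homomorphism $\gamma:\Cl(X)\to\Q$ such that $w(f)=v(D_f)+\gamma\cdot D_f$ for all homogeneous $f$, and
\[
A_Z(w)=A_X(v)-\gamma\cdot K_X.
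\]
If $v$ is trivial, then $\gamma$ is a primitive integral movable class and $w=w_\gamma$.
\end{theorem}

The first assertion is due to Hashimoto and Kurano \cite{HaKu} for free class groups, and to Braun \cite{Bra} in general.

\begin{proof}
If $f$ and $f'$ have the same degree, then $f/f'\in\K$. So $w(f)-v(D_f)$ depends only on $\deg f$, and this defines $\gamma$. Since $w$ is $T$-invariant, its value on a sum of elements of distinct $T$-weights is the minimum of the values. This proves the last assertion: if $v$ is trivial, $w$ is also trivial on the finite extension $\C(Z)^T$ of $\K$.

Let $\alpha$ be a rational top form on $X$ with divisor $K_X$, and let $g$ be a homogeneous fraction with $D_g=K_X$. Choose homogeneous fractions $t_1,\ldots,t_\rho$ with linearly independent degrees, and put
\[
\beta=\alpha\wedge d\log t_1\wedge\cdots\wedge d\log t_\rho.
\]
Up to a constant, $\beta$ does not depend on the $t_i$. Near any point of $X_{\rm reg}$ they can be chosen to be units, and they then define an \'etale map to $X_{\rm reg}\times\Gm^\rho$. So $\beta$ and $g$ have the same divisor on $Z$, and $\Omega=\beta/g$ generates $\omega_Z$.

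For a valuation $u=c\ord_E$ and a top form $\eta$ put $\ell_u(\eta)=c(1+\ord_E\eta)$. By the ramification formula this is unchanged by finite field extensions. The restriction $v$ is trivial or a multiple of a divisorial valuation, and we claim $\ell_w(\beta)=\ell_v(\alpha)$. Suppose $v=c\ord_E$ with $c>0$. After taking powers of the $t_i$ and multiplying by elements of $\K$, we may assume $w(t_i)=0$. Then $w$ restricts on $\K(t_1,\ldots,t_\rho)$ to $c\ord_{E\times\Gm^\rho}$, and the claim is clear. If $v$ is trivial, we may assume $w(t_1)>0$ and $w(t_i)=0$ for $i>1$. Then $w$ restricts to a multiple of the order along $t_1=0$, and both sides vanish. Finally,
\[
A_Z(w)=\ell_w(\Omega)=\ell_v(\alpha)-v(K_X)-\gamma\cdot K_X=A_X(v)-\gamma\cdot K_X.\qedhere
\]
\end{proof}

Since $w\geq0$ on $R$, we have
\begin{equation}\label{nonneg}
v(D)+\gamma\cdot D\geq0\quad\text{for every effective $\Q$-divisor }D.
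\end{equation}
A general section $f$ of a very ample divisor has $v(D_f)=0$, so $w(f)=\gamma\cdot D_f$. Hence $\gamma$ is nonnegative on the ample cone. If $\gamma\neq0$ it is positive there, since that cone is open. If $\gamma=0$ then $w(f)=0$, so the center of $w$ meets $\widehat X$.

\begin{proposition}\label{centers}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{main}, $Z$ is lc, and its lc centers are the $W_F$ for the proper faces $F$ containing $-K_X$.
\item Under the hypotheses of Theorem \ref{lcfano}, $Z$ is lc, and every lc center meets $\widehat X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By taking a $T$-equivariant log resolution and blowing up its strata, we need only consider $T$-invariant divisors. Theorem \ref{discrep} gives
\[
A_Z(w)=A_{X,\Delta}(v)+\bigl(v(\Delta)+\gamma\cdot\Delta\bigr)+\gamma\cdot\bigl(-K_X-\Delta\bigr),
\]
and in both cases all three terms are nonnegative, the second by \eqref{nonneg}. In case (1) the sum vanishes exactly when $v$ is trivial and $\gamma\cdot K_X=0$. Every proper face of the rational polyhedral cone $\Eff(X)$ is cut out by a primitive integral movable class, so (1) follows. In case (2) the vanishing of the sum forces $\gamma=0$.
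\end{proof}

For a face $F$, let $\K_F\subset\K$ be the field of fractions $f/g$ with $f,g\in R_D$ and $D\in F$. Its transcendence degree is the Iitaka dimension of any class in the relative interior of $F$. Fix an algebraic closure $\Kb$ of $\K$, and let $\Kb_F$ be the algebraic closure of $\K_F$ in $\Kb$.

\begin{lemma}\label{fields}
The field $\K_F$ is algebraically closed in $\K$, and $\Kb_F\cap\Kb_{F'}=\Kb_{F\cap F'}$.
\end{lemma}

\begin{proof}
An effective divisor has class in the face $F$ if and only if all its components do. So $h\in\K$ lies in $\K_F$ if and only if every component of its divisor of poles has class in $F$. This gives $\K_F\cap\K_{F'}=\K_{F\cap F'}$. It also gives the first assertion, because the poles of a root of a monic polynomial are among the poles of the coefficients. Hence an element of $\Kb$ lies in $\Kb_F$ exactly when its minimal polynomial over $\K$ has coefficients in $\K_F$, and the second assertion follows.
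\end{proof}

\section{Fano varieties}\label{fano}

\begin{proof}[Proof of Theorem \ref{terminal}]
The variety $X$ is a Mori Dream Space \cite{BCHM}. Let $w,v,\gamma$ be as in Theorem \ref{discrep}. Since $w$ takes integer values, $v$ is trivial or $v=c\ord_E$ with $c$ a positive integer. In the latter case $A_X(v)\geq1$, with equality only if $E$ is a divisor on $X$. If $\gamma\neq0$, then $\gamma\cdot(-K_X)>0$, and this number is an integer when $v$ is trivial. It follows that $A_Z(w)\geq1$, so $Z$ is canonical. Its crepant divisors therefore all appear on an equivariant resolution, and are $T$-invariant.

Suppose $A_Z(w)=1$. If $\gamma=0$, then $E$ is a divisor on $X$. The center of $w$ is then a $T$-invariant subvariety which meets $\widehat X$ and dominates $E$, so it is a divisor on $Z$. If $\gamma\neq0$, then $v$ is trivial, $w=w_\gamma$, and $\gamma\cdot(-K_X)=1$. Conversely, an integral movable class of degree one is primitive and has $A_Z(w_\gamma)=1$. The center of $w_\gamma$ misses $\widehat X$, so this divisor is exceptional. This proves (1).

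If $X$ is smooth, then so is $\widehat X$. The least log discrepancy over the singular locus of $Z$ is attained on an equivariant log resolution, hence by an invariant $w$, which must have $\gamma\neq0$. All divisors on $X$ are Cartier, so $\gamma$ is integral. Thus $A_Z(w)\geq\gamma\cdot(-K_X)\geq i_X$.
\end{proof}

\begin{example}
On a smooth del Pezzo surface an integral movable class is a nef divisor class. If it has degree one, then $\gamma^2$ is odd by adjunction, and $\gamma^2K_X^2\leq1$ by the Hodge index theorem. So $K_X^2=1$ and $\gamma=-K_X$. The Cox ring is therefore terminal exactly when $K_X^2\geq2$.

For a smooth divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$, the two hyperplane classes generate the Picard group and the effective cone, and their sum is $-K_X$. Here there are exactly two crepant divisors.
\end{example}

\section{Singularities}\label{sing}

In the next proposition $Z$ is any affine variety of dimension $d$ with log canonical singularities. By a \emph{center} we mean an lc center or $Z$ itself. Put $\cK^j=h^{j-d}(\omega_Z^\bullet)$. By local duality, the depth of $Z$ at a closed point $z$ is $d-\max\{j:\cK^j_z\neq0\}$.

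\begin{proposition}\label{ass}
\begin{enumerate}
\item Every associated point of $\cK^j$ is the generic point of a center.
\item If a torus acts on $Z$ and fixes a closed subset $W$ pointwise, then it acts trivially on the sections of $\cK^j$ supported on $W$.
\end{enumerate}
\end{proposition}

We recall the results used in the proof. Intersections of centers are unions of centers, and unions of centers are Du Bois, hence seminormal. If $W$ is a center and $\partial W$ is the union of the centers properly contained in it, then $W\setminus\partial W$ is normal. The centers of a dlt pair are normal, carry dlt pairs by adjunction, and so have rational singularities. See \cite{KK} and \cite[Ch.~4--7]{Ko13}. If $g$ is a projective morphism from a smooth quasi-projective variety $V$, then the sheaves $R^ig_*\omega_V$ are torsion free on $g(V)$, and $Rg_*\omega_V\cong\bigoplus R^ig_*\omega_V[-i]$ \cite{Ko86}.

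We regard mixed Hodge modules as filtered right $\mathcal D$-modules on an ambient smooth variety, with Hodge filtration $\HF$. The functors $\gr^{\HF}_p\DR$ commute with proper direct image. For a closed subset $V'$ of a quasi-projective variety $V$, with $\iota:V\setminus V'\to V$ the inclusion, let $\DD(V,V')$ be the dual of $\iota_!\Q^H_{V\setminus V'}$. Then $\gr^{\HF}_p\DR\DD(V,V')=0$ for $p<0$. If $V$ and $V'$ are Du Bois, there is a natural isomorphism
\begin{equation}\label{saito}
\gr^{\HF}_0\DR\DD(V,V')\cong R\mathcal Hom(I_{V'},\omega_V^\bullet).
\end{equation}
These facts are due to Saito \cite{Sa90,Sa00}; see \cite[\S\S2--3]{Pa}.

If a complex $M$ has $\gr_p^{\HF}\DR M=0$ for all $p<0$, then
\begin{equation}\label{lowest}
\HF_{-1}\cH^iM=0\quad\text{and}\quad h^i(\gr_0^{\HF}\DR M)=\HF_0\cH^iM\quad\text{for all }i.
\end{equation}
Indeed, suppose $\HF_{p-1}\cH^iM=0$ for all $i$. Then $\gr^{\HF}_p\DR\cH^iM$ is the sheaf $\HF_p\cH^iM$ in degree zero, so $h^i(\gr_p^{\HF}\DR M)=\HF_p\cH^iM$. Now use induction on $p$.

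Fix a dlt modification $f:(Y,E)\to Z$, so $K_Y+E=f^*K_Z$. We call $Y$ and the lc centers of $(Y,E)$ \emph{strata}, and write $\partial V$ for the union of the strata properly contained in a stratum $V$.

\begin{lemma}\label{split}
Let $W$ be a center, and let $V$ be minimal among the strata with $f(V)=W$. Then $I_{\partial W}\to Rf_*I_{\partial V}$ has a left inverse locally on $W$.
\end{lemma}

\begin{proof}
Minimality gives $f(\partial V)\subset\partial W$, so the map is defined. Shrink $Z$ so that $K_Z\sim_\Q0$. Adjunction gives a dlt pair $(V,\Delta_V)$ with $\lfloor\Delta_V\rfloor=\partial V$ and $K_V+\Delta_V\sim_\Q0$. Let $\mu:(\tilde V,\tilde\Delta)\to(V,\Delta_V)$ be a log resolution with the crepant boundary. Local vanishing for multiplier ideals gives $R\mu_*\OO(-\lfloor\tilde\Delta\rfloor)=I_{\partial V}$. Since $-\lfloor\tilde\Delta\rfloor\sim_\Q K_{\tilde V}+\{\tilde\Delta\}$, the sheaf $\OO(-\lfloor\tilde\Delta\rfloor)$ is a direct summand of the derived direct image of the canonical sheaf of a resolved cyclic cover. By Koll\'ar's decomposition theorem, $f_*I_{\partial V}\to Rf_*I_{\partial V}$ has a left inverse.

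Let $V\to W'\to W$ be the Stein factorization. By \cite[Cor.~11]{KoS}, each component of the preimage in $W'$ of a center contained in $W$ is the image of a stratum of $V$. So $f_*I_{\partial V}$ consists of the functions on $W'$ which vanish on the preimage of $\partial W$. The normalized trace sends these to functions on the normalization of $W$ which vanish on the preimage of $\partial W$. Such functions lie in $I_{\partial W}$, because $W$ is seminormal and $W\setminus\partial W$ is normal. This splits $I_{\partial W}\to f_*I_{\partial V}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ass}]
Call a complex $M$ of mixed Hodge modules on $Z$ \emph{good} if $\gr^{\HF}_p\DR M=0$ for $p<0$, and the support of every simple subquotient $N$ of any $\cH^iM$ with $\HF_0N\neq0$ is a center. Good complexes form a triangulated subcategory. We will use that $\HF_0$ is an exact functor on mixed Hodge modules.

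Let $V$ be a stratum and $\mu:\tilde V\to V$ a resolution. The cohomology modules of $(f\mu)_*\DD(\tilde V,\emptyset)$ are pure, hence semisimple. By \eqref{lowest} their pieces $\HF_0$ are the sheaves $R^i(f\mu)_*\omega_{\tilde V}$, which are torsion free on the center $f(V)$. So this complex is good. Its map to $f_*\DD(V,\emptyset)$ is an isomorphism on $\gr_0^{\HF}\DR$, since $V$ has rational singularities. Hence $f_*\DD(V,\emptyset)$ is good. It is an iterated extension of the complexes $f_*\DD(V',\partial V')$ for the strata $V'\subset V$. By induction on dimension, every $f_*\DD(V,\partial V)$ is good.

Now take $W$ and $V$ as in Lemma \ref{split}. By that lemma, \eqref{saito}, and Grothendieck duality, the natural map
\[
\cH^if_*\DD(V,\partial V)\to\cH^i\DD(W,\partial W)
\]
is surjective on $\HF_0$. Its cokernel thus has $\HF_0=0$, and so $\DD(W,\partial W)$ is good. Since $\DD(Z,\emptyset)$ is an iterated extension of these complexes, it is good as well.

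Put $M=\cH^{j-d}\DD(Z,\emptyset)$, so that $\cK^j=\HF_0M$. A composition series of $M$ filters $\cK^j$ by sheaves $\HF_0N$, where $N$ is simple and its support is a center. The $\mathcal D$-module underlying $N$ has no nonzero section with smaller support. This proves (1).

The sections of $\cK^j$ supported on $W$ form $\HF_0M'$, where $M'$ is the largest mixed Hodge submodule of $M$ supported on $W$. The underlying perverse sheaf of $M'$ is equivariant for a connected group acting trivially on $W$, so the group acts trivially on it. The functor to perverse sheaves is faithful. Hence the action on $M'$ and on $\HF_0M'$ is trivial, which proves (2).
\end{proof}

We return to $Z=\Spec\Cox(X)$. The modules $\cK^j$ are graded, so
\begin{equation}\label{codepth}
\depth\Cox(X)=n+\rho-\max\{j:\cK^j\neq0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lcfano}]
By Propositions \ref{centers} and \ref{ass}, $\cK^j$ is nonzero if and only if its restriction to $\widehat X$ is nonzero. Over a small affine open set $U\subset X$, choose homogeneous units $t_1,\ldots,t_\rho$ whose degrees generate a subgroup of finite index in $\Cl(X)$. They make the preimage of $U$ in $\widehat X$ finite over $U\times\Gm^\rho$. As a module, its coordinate ring is $\bigoplus_D\OO_X(D)(U)[t_1^\pm,\ldots,t_\rho^\pm]$, where $D$ runs over coset representatives. By duality for finite maps, the maximum in \eqref{codepth} is $n-\min_{x,D}\depth\OO_X(D)_x$. The last assertion follows because the canonical module is free.
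\end{proof}

\section{The log Calabi-Yau case}\label{CY}

Let $(X,\Delta)$ be as in Theorem \ref{main}. Fix a proper face $F$ of $\Eff(X)$ containing $-K_X$, and let $r$ be its codimension. Put $m=m_F=n-\operatorname{trdeg}_\C\K_F$, so that $1\leq m\leq n-\kappa$. The letter $F'$ will always denote a face containing $F$. We first describe the fibers of $Z\to W_F$.

Let $\Lambda_F\subset\Cl(X)$ be generated by the effective divisors with class in $F$. Put $H_F=\Hom(\Cl(X)/\Lambda_F,\Gm)$, and let $T_F$ be its identity component, a torus of dimension $r$. Let $R'$ and $R'_F$ be the localizations of $R$ and $R_F$ at the nonzero homogeneous elements of $R_F$. Then $\Spec R'_F$ is an $H/H_F$-torsor over $\K_F$. Put $k=\Kb_F$, a field abstractly isomorphic to $\C$. Choose a $k$-point of the torsor and set $S=R'\otimes_{R'_F}k$. Then
\begin{equation}\label{induced}
\Spec(R'\otimes_{\K_F}k)\cong H\times^{H_F}\Spec S.
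\end{equation}
So $\Spec S$ and the generic fiber of $Z\to W_F$ become $H_F$-equivariantly isomorphic over a common field extension. That fiber is normal and has a rational point. We obtain the following properties.
\begin{itemize}
\item $S$ is a normal domain of dimension $r+m$, with $S^{T_F}=k$. Its cone of $T_F$-weights is the pointed $r$-dimensional cone $\sigma=\Eff(X)/F$, whose faces correspond to the $F'$. We write $\mathfrak n$ for the vertex of $\Spec S$.
\item $H_F$ acts freely in codimension one. Since $-K_X\in F$, the module $\omega_S$ has a $T_F$-invariant free generator.
\item By Proposition \ref{centers}, $\Spec S$ is klt outside the preimages of the $W_{F'}$ with $F'\neq\Eff(X)$. The varieties attached to faces not containing $F$ do not meet it.
\end{itemize}

For $z\in\Spec S$ let $\sigma(z)\subset\sigma$ be the cone generated by the weights of the homogeneous functions not vanishing at $z$. There are finitely many such cones. Choose a rational fan $\Sigma$ with support $\sigma$ such that each $\sigma(z)$ is a union of cones of $\Sigma$. For $\lambda\in\Sigma$ the set $U_\lambda=\{z:\lambda\subset\sigma(z)\}$ is the semistable locus of any weight $\theta$ in the relative interior of $\lambda$. Put
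\[
G_\lambda=U_\lambda/\!/T_F=\Proj\bigoplus_{j\geq0}S_{j\theta}.
\]
We call the cones of dimension $r$ and $r-1$ chambers and walls.

Let $F(\lambda)$ be the smallest face $F'$ whose image in $\sigma$ contains $\lambda$. The function field of $G_\lambda$ is $L_{F(\lambda)}$, where $L_{F'}=(\Frac S_{F'})^{T_F}$ and $S_{F'}$ is the sum of the weight spaces belonging to $F'$. Put $L=(\Frac S)^{T_F}$. By \eqref{induced} it is a Galois extension of $k\K$ with group $H_F/T_F$, and we embed it in $\Kb$. The field $L_{F'}$ is algebraic over $k\K_{F'}$. It is algebraically closed in $L$, since $S\otimes_{S_{F'}}\Frac S_{F'}$ is a normal positively graded domain with degree zero part $\Frac S_{F'}$. Thus $L_{F'}=L\cap\Kb_{F'}$.

Fix a chamber $\lambda$ and put $G=G_F=G_\lambda$. If $D\in\Cl(X)$ lifts a weight in its interior, then $G^\flat=\Proj\bigoplus_{j\geq0} R'_{jD}$ is a normal projective variety over $\K_F$ with function field $\K$, and $G^\flat_k=G/(H_F/T_F)$. The map $G\to G^\flat_k$ is quasi-\'etale, that is, finite and \'etale in codimension one. When $F$ is a facet there is just one chamber. In that case $G^\flat$ is the generic fiber mentioned in the introduction, and its class group is $\Cl(X)/\Lambda_F$.

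For a finitely generated extension $L'$ of $k$, let $\cA(L')=\bigoplus_q\cA^q(L')$ be the algebra of regular differential forms on a smooth projective model. Define
\[
P^q_F=\cA^q(L)\Big/\sum_{F\subset F'\subsetneq\Eff(X)}\cA^q(L_{F'}),\qquad q_F=\min\{q:P_F^q\neq0\}.
\]
Thus $P_F^q$ measures the forms on $G_F$ which do not come from the bases of its fibrations by faces. We have $P^0_F=0$. Lemma \ref{rational} gives $P^m_F\neq0$, since these bases have dimension less than $m$. So $1\leq q_F\leq m_F$.

\begin{theorem}\label{depth}
We have
\[
\depth\Cox(X)=n+\rho-\max_F\,(m_F-q_F),
\]
where $F$ runs over the proper faces of $\Eff(X)$ containing $-K_X$, and the maximum is zero if there are none.
\end{theorem}

\begin{lemma}\label{rational}
If $\lambda$ is a chamber, $G_\lambda$ has canonical singularities and trivial canonical class. For every $\lambda\in\Sigma$ it has rational singularities.
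\end{lemma}

\begin{proof}
For a chamber $\lambda$, the cones $\sigma(z)$ with $z\in U_\lambda$ have dimension $r$. So $U_\lambda$ is klt and $T_F$ acts on it with finite stabilizers. By Boutot's theorem \cite{Bo}, $G_\lambda$ has rational singularities. The action is free in codimension one, so the invariant generator of $\omega_S$ descends to a generator of $\omega_{G_\lambda}$. Hence $G_\lambda$ is canonical.

Any other cone $\lambda'$ is a face of a chamber $\lambda$, and $G_\lambda\to G_{\lambda'}$ is surjective with connected fibers. The base of such a morphism from a klt Calabi-Yau variety carries a klt pair \cite[Thm.~0.2]{Am}, and so has rational singularities.
\end{proof}

For a finite extension $L'\subset\Kb$ of $L$, let $\cA_{F'}(L')\subset\cA(L')$ consist of the forms killed by contraction with every derivation of $\Kb$ over $\Kb_{F'}$. Regular forms are closed, so such a form is a rational form over $L'\cap\Kb_{F'}$. Regularity descends along dominant maps, so $\cA_{F'}(L)=\cA(L_{F'})$. The normalized trace is a retraction $\cA(L')\to\cA(L)$ which preserves each of these subspaces.

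The next lemma is the central step of the proof.

\begin{lemma}\label{basis}
There are a finite extension $L'$ of $L$, a homogeneous basis of $\cA(L')$, and a face $F_\alpha\supset F$ for each basis element $\alpha$, such that every $\cA_{F'}(L')$ is spanned by the $\alpha$ with $F_\alpha\subset F'$.
\end{lemma}

\begin{proof}
We treat one-forms first. Every quasi-\'etale cover of $G$ is canonical with trivial canonical class, so its Albanese map is surjective with connected fibers \cite[Thm.~1]{Ka}. In particular its irregularity is at most $m$. Choose a cover $G''$ of maximal irregularity. Replacing it by the compositum of its finitely many conjugates over $G^\flat$, we may assume that $\Pi=\operatorname{Gal}(\Kb/\K)$ acts semilinearly on $G''$. Then $\Pi$ also acts on the Albanese variety $B$. Put $V=H^0(B,\Omega^1_B)$.

We claim that $B$ has only finitely many $\Pi$-stable abelian subvarieties. Let $B'\neq0$ be one. Let $\psi:G''\to B/B'$ be the induced fibration, and let $N\subset\Kb$ be the algebraic closure of $k(B/B')$. The field $N$ determines $B'$. It is $\Pi$-stable, so it is algebraic over $N\cap\K$. It therefore suffices to show that $N\cap\K=\K_{F'}$ for some $F'$.

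A nonzero homogeneous $f\in R$ defines an effective $\Q$-divisor $E_f$ on $G''$, whose class depends additively on $\deg f$. Taking the degree of $E_f$ on a general fiber of $\psi$, with respect to a fixed polarization, gives a linear form $\gamma$ on $\Cl(X)$. It is nonnegative on $\Eff(X)$ and zero on $F$. Moreover $\gamma\cdot D_f=0$ exactly when $E_f$ is vertical for $\psi$. Put $F'=\Eff(X)\cap\gamma^\perp$. Write a nonzero $h\in\K$ as $f/g$, where $D_f$ and $D_g$ have no common component. Then $f=g=0$ has codimension at least two in $Z$, so $E_f$ and $E_g$ have no common component either. Now $h\in N$ if and only if its divisor $E_f-E_g$ is vertical. This holds if and only if $\gamma\cdot D_f=0$, that is, $h\in\K_{F'}$. The claim follows.

The group $\Pi$ acts on $\End(B)_\Q$ through a finite quotient. By Poincar\'e reducibility and averaging, each stable abelian subvariety is the image of an invariant idempotent. Let $e$ be an invariant idempotent and $x$ an invariant element. For $t\in\Q$, the elements $e+t(1-e)xe$ are invariant idempotents, and their images are distinct unless $(1-e)xe=0$. So the claim gives $(1-e)xe=0$, and likewise $ex(1-e)=0$. In particular all invariant idempotents commute. Let $V=\bigoplus V_j$ be their joint eigenspace decomposition. Each $V_j$ is the space of one-forms of a quotient $B_j$ of $B$.

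For any $F'$, the general fibers of the rational fibration of $G''$ defined by $k(G'')\cap\Kb_{F'}$ generate a stable abelian subvariety $B_{F'}\subset B$. The one-forms vanishing on these fibers are those coming from $B/B_{F'}$. They therefore form a sum of some of the $V_j$.

We now treat forms of all degrees. By the singular Beauville-Bogomolov decomposition \cite[Thm.~1.5]{HP}, there is a quasi-\'etale cover
\[
A\times Y_1\times\cdots\times Y_s\to G''.
\]
Here $A$ is abelian and each $Y_i$ is canonical of dimension at least two. The algebra of reflexive forms on $Y_i$ is generated by one form $\eta_i$, which is a volume form or a symplectic form. These forms extend to a resolution \cite{GKKP}. Let $L'$ be the function field of the product. By maximality of the irregularity, $H^0(A,\Omega_A^1)=V$. Choose a basis of each $V_j$. The nonzero monomials in these vectors and the $\eta_i$ give a basis of $\cA(L')$.

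Write the generic tangent space, over $\Kb$, as $\mathcal T_A\oplus\bigoplus\mathcal T_i$. Let $\alpha\in\cA(L')$, viewed as a polynomial in the $\eta_i$ with coefficients in $\bigwedge V$. Let $V_\alpha\subset V$ be the smallest subspace whose exterior algebra contains the coefficients. The form $\alpha$ is fixed by the product of the special linear or symplectic groups of the $(\mathcal T_i,\eta_i)$. The $\mathcal T_i$ are distinct nontrivial irreducible representations of this product. Hence the vectors whose contraction with $\alpha$ is zero form the sum of $V_\alpha^\perp\subset\mathcal T_A$ and the $\mathcal T_i$ for which $\eta_i$ does not occur in $\alpha$. So if $\alpha\in\cA_{F'}(L')$, then $V_\alpha$ and every $\eta_i$ occurring in $\alpha$ lie in $\cA_{F'}(L')$.

It follows that $\cA_{F'}(L')$ is spanned by the monomials all of whose factors lie in it. A basis vector of $V_j$ lies in it exactly when $k(B_j)\subset\Kb_{F'}$, and $\eta_i$ lies in it exactly when $k(Y_i)\subset\Kb_{F'}$. By Lemma \ref{fields}, each monomial $\alpha$ has a smallest face $F_\alpha\supset F$ for which these conditions hold.
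\end{proof}

\begin{proposition}\label{local}
\begin{enumerate}
\item For every integer $q$, the space $H^{r+q}_{\mathfrak n}(S)^{T_F}$ has the same dimension as $P^q_F$.
\item If $r\geq2$, then $U=\Spec S\setminus\{\mathfrak n\}$ is the union of two open sets $U_\pm$ such that the restrictions $H^a(U,\OO)^{T_F}\to H^a(U_\pm,\OO)$ are zero for all $a>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient the cones of $\Sigma$. The sheaves $C_p=\bigoplus_{\dim\lambda=p}\Z_{U_\lambda}$, extended by zero to $\Spec S$, form a complex under the cellular boundary map. Its stalk at $z$ is the augmented cellular chain complex of a cross section of $\sigma(z)$. This is exact unless $\sigma(z)=0$, that is, unless $z=\mathfrak n$. So $C_\bullet$ resolves the skyscraper sheaf $\Z_{\mathfrak n}$. Applying $R\Hom(-,\OO)$ and taking $T_F$-invariants gives a spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim\lambda=p}H^q(G_\lambda,\OO)\ \Longrightarrow\ H^{p+q}_{\mathfrak n}(S)^{T_F}.
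\]

Identify $k$ with $\C$. By Lemma \ref{rational} and Hodge symmetry, the $q$th row is complex conjugate to the complex $\bigoplus_\lambda\cA^q_{F(\lambda)}(L)$, whose maps are signed inclusions. The trace makes this a direct summand of the corresponding complex for the field $L'$ of Lemma \ref{basis}.

The latter is a direct sum over the basis elements $\alpha$ of degree $q$. The summand for $\alpha$ is the cochain complex of the cones $\lambda$ with $F(\lambda)\supset F_\alpha$. It computes the compactly supported cohomology of the union of the relative interiors of the faces of $\sigma$ containing the image of $F_\alpha$. We may compute this instead by using those faces as cells. Up to a shift, this gives the cochain complex of all faces of the pointed cone $\Eff(X)/F_\alpha$. That complex is exact unless $F_\alpha=\Eff(X)$, in which case the cohomology lies in degree $r$.

Hence $E_2^{p,q}=0$ for $p\neq r$. In the cokernel $E_2^{r,q}$, the interior walls identify the copies of $\cA^q(L)$ attached to the chambers. The boundary walls then divide by the $\cA^q(L_{F'})$ for the facets $F'\supset F$. So $E_2^{r,q}$ is conjugate to $P_F^q$, which proves (1).

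If $r\geq2$, cut $\sigma$ into two halves $\sigma_\pm$ by a rational hyperplane through its interior. Refine $\Sigma$ so that each half is the support of a subfan. Put $U_\pm=\{z:\sigma(z)\cap\sigma_\pm\neq0\}$, so $U=U_+\cup U_-$. As before, the subcomplex of $C_\bullet$ belonging to $\sigma_\pm$ resolves the constant sheaf on the complement $N_\pm$ of $U_\pm$ in $\Spec S$. We get a map of spectral sequences converging to
\[
H^i_{\mathfrak n}(S)^{T_F}\to H^i_{N_\pm}(S)^{T_F}.
\]
In the target $E_2^{r,q}=0$. Indeed, the chambers in $\sigma_\pm$ are still all identified. A wall $\lambda$ in the cutting hyperplane has $F(\lambda)=\Eff(X)$ and lies on only one of these chambers, so it kills the remaining copy of $\cA^q(L)$. In the source every class lies in the last step $p=r$ of the filtration. The map is therefore zero. For $i=a+1\geq2$ it is the restriction in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
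By graded local duality on the generic fiber of $Z\to W_F$, the module $\cK^j\otimes_{R_F}\Frac R_F$ is, up to field extension, the graded dual of $H^{r+m-j}_{\mathfrak n}(S)$. By Proposition \ref{local}, its $T_F$-invariant part is nonzero exactly when $P_F^{m_F-j}\neq0$. In particular $\cK^{m_F-q_F}\neq0$ for every $F$.

Conversely, suppose $\cK^j\neq0$ with $j>0$. This is a torsion module. By Propositions \ref{centers} and \ref{ass}(1), it has an associated point which is the generic point of some $W_F$, with $F$ a proper face containing $-K_X$. The torus $T_F$ fixes $W_F$ pointwise. So by Proposition \ref{ass}(2), the invariant part of $\cK^j\otimes_{R_F}\Frac R_F$ is nonzero. Hence $j\leq m_F-q_F$, and \eqref{codepth} gives the theorem.
\end{proof}

\section{Facets of the Effective Cone}\label{final}

The formula for the depth involves faces of every codimension. To decide whether the depth is maximal, facets suffice.

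\begin{proposition}\label{facet}
Under the hypotheses of Theorem \ref{main}, every irreducible component of the non-Cohen-Macaulay locus of $Z$ is $W_F$ for a facet $F$ containing $-K_X$.
\end{proposition}

\begin{proof}
This locus is the union of the supports of the $\cK^j$ with $j>0$. By Propositions \ref{centers} and \ref{ass}, each component is $W_F$ for a proper face $F$ containing $-K_X$. Fix one, and use the notation of section \ref{CY}, with $e=r+m=\dim S$. The other components belong to faces not containing $F$. So $U=\Spec S\setminus\{\mathfrak n\}$ is Cohen-Macaulay and $S$ is not. By Proposition \ref{ass}(2) and local duality, $T_F$ acts trivially on $H^i_{\mathfrak n}(S)$ for $i<e$.

Choose a primitive one-parameter subgroup of $T_F$ which is positive on $\sigma\setminus0$, and let $Q=\Proj S=U/\Gm$ for this grading. The stabilizers on $U$ are finite, so $Q$ is a Cohen-Macaulay projective variety of dimension $e-1$. As in Lemma \ref{rational}, $\omega_Q\cong\OO_Q$. We have $H^*(Q,\OO)=H^*(U,\OO)^{\Gm}$ as rings, and
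\[
H^a(Q,\OO)=H^a(U,\OO)^{T_F}=H^{a+1}_{\mathfrak n}(S)\quad\text{for }0<a<e-1.
\]
Since $S$ is normal and not Cohen-Macaulay, one of these groups is nonzero. By Serre duality there are $T_F$-invariant classes of positive degrees $a$ and $e-1-a$ on $U$ whose cup product is nonzero.

Suppose $r\geq2$. By Proposition \ref{local}(2), the first class vanishes on $U_+$ and the second on $U_-$. They therefore lift to classes with disjoint closed supports in $U$, and their product is zero. This contradiction shows that $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The canonical module is free, so the Gorenstein and Cohen-Macaulay properties agree. For a facet $F$ containing $-K_X$, the only proper face $F'\supset F$ is $F$, and $L_F=k$. So $P^q_F$ has the same dimension as $H^q(G_F,\OO)$ for $q>0$. If one of these groups is nonzero with $q<m_F$, then $R$ is not Cohen-Macaulay by Theorem \ref{depth}.

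Conversely, suppose $R$ is not Cohen-Macaulay. By Proposition \ref{facet}, some $\cK^j$ with $j>0$ has an associated point at $W_F$ for a facet $F$ containing $-K_X$. The proof of Theorem \ref{depth} gives $P_F^{m_F-j}\neq0$. Since $P_F^0=0$, this proves (1).

The inequality in (2) follows from Theorem \ref{depth}, because $m_F\leq n-\kappa$ and $q_F\geq1$. For sharpness, let $A$ be an abelian variety of dimension $n-\kappa\geq2$ and Picard number one, and put $X=\PP^\kappa\times(A/\pm1)$. This is a Mori Dream Space satisfying the hypotheses, with $\kappa(X,-K_X)=\kappa$. The face $F$ spanned by $-K_X$ is a facet. The cover $G_F$ dominates $A_k$, so $m_F=n-\kappa$ and $q_F=1$. The depth is therefore $\rho+\kappa+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{K3}]
Suppose $\Cox(X)$ is not Gorenstein. Then some facet $F=\Eff(X)\cap\gamma^\perp$ has $\dim G_F=2$ and $H^1(G_F,\OO)\neq0$. By Lemma \ref{rational} and the classification of surfaces, $G_F$ is an abelian surface. The nef class $\gamma$ is big, since otherwise it would define an elliptic pencil lying in $F$, and $m_F$ would be one. So $\Lambda=\Lambda_F$ is the root lattice of rank $\rho-1$ spanned by the $(-2)$-curves orthogonal to $\gamma$. Their contraction is $X'=G^\flat$.

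The Galois group of $G_F\to X'$ is abelian and preserves the two-form. After dividing by its translations, we get $X'=A/\Gamma$, where $A$ is an abelian surface and $\Gamma\subset\mathrm{SL}_2(\C)$ is a nontrivial cyclic group of group automorphisms. Its order is $2$, $3$, $4$ or $6$, and the singularities of the quotient are known \cite{Fuj}. Let $\overline\Lambda$ be the saturation of $\Lambda$ in $\Pic(X)$. The group $N=\overline\Lambda/\Lambda$ is the torsion of $\Cl(X')$, so it is dual to the abelianization of $\pi_1(X'_{\rm reg})=\Z^4\rtimes\Gamma$.

Write $\ell_p$ for the $p$-rank of the discriminant group of a lattice. The discriminant group of $\overline\Lambda$ is $N^\perp/N$, so $\ell_p(\overline\Lambda)\geq\ell_p(\Lambda)-2\dim_{\mathbb F_p}N/pN$. This gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
|\Gamma|&\Lambda&\rho&N&\text{bound}\\\hline
2&16A_1&17&(\Z/2)^5&\ell_2(\overline\Lambda)\geq6\\
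3&9A_2&19&(\Z/3)^3&\ell_3(\overline\Lambda)\geq3\\
4&4A_3+6A_1&19&\Z/4\times(\Z/2)^2&\ell_2(\overline\Lambda)\geq4\\
6&A_5+4A_2+5A_1&19&\Z/6&\ell_2(\overline\Lambda)\geq4
\end{array}
\]
Now $\ell_p$ is the corank of the form modulo $p$, and $\overline\Lambda$ is primitive of corank one in $\Pic(X)$. Hence $\ell_p(\Pic(X))\geq\ell_p(\overline\Lambda)-1\geq2$ for some $p$.

On the other hand, a Mori dream K3 surface has finite automorphism group \cite{AHL}. By Nikulin's classification (see \cite{Ni,Ro}), its Picard lattice is $U\oplus E_8\oplus E_7$ if $\rho=17$, and $U\oplus E_8^2\oplus A_1$ if $\rho=19$. Both have discriminant group $\Z/2$, a contradiction.
\end{proof}

\begin{example}\label{threefold}
Gross and Popescu \cite[\S6]{GP} construct a complete intersection of four quadrics in $\PP^7$ with $64$ nodes. It has two projective small resolutions of Picard number two, each fibered over $\PP^1$ in abelian surfaces. Let $X$ be one of them. It is a simply connected Calabi-Yau threefold \cite{GPa}. It is a Mori Dream Space, since the two nef cones are generated by semiample classes and together fill the effective cone. For either ray $F$ of that cone, $G_F$ is a surface dominating an abelian surface. So $\Cox(X)$ is not Cohen-Macaulay, although $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. By Theorem \ref{depth} it has dimension $5$ and depth $4$.
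\end{example}

The last two examples show that the klt hypothesis of Theorem \ref{main} cannot be dropped.

\begin{example}\label{bundle}
Let $B$ be a hyper-K\"ahler fourfold with $\Pic(B)=\Z L$ and $L$ ample, as in Gongyo's example, and let $X=\PP_B(\OO\oplus L)$. Then $\Cox(X)\cong\Cox(B)[s,t]$ by \cite[\S3]{Br}, and this ring is not Cohen-Macaulay. Let $E_+$ and $E_-$ be the two sections, with $E_+$ nef and big. The pair $(X,E_++E_-)$ is lc and log Calabi-Yau, and $-K_X$ is big. So both parts of Theorem \ref{main} fail for this smooth variety. The pair $(X,E_-)$ shows that ``ample'' cannot be replaced by ``nef and big'' in Theorem \ref{lcfano}.
\end{example}

One might hope to repair the criterion for lc pairs by adding local conditions on the birational models and fibrations of $X$. These are conditions on $Z$ away from its vertex, and the next example shows that such Cohen-Macaulay conditions cannot suffice.

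\begin{example}\label{join}
For every $r\geq2$ there is a log Calabi-Yau Mori Dream Space of Picard number $r$ whose Cox ring fails to be Cohen-Macaulay exactly at the vertex.

Let $Y$ be a very general quartic surface, and let $B=\Cox(Y^r)$ with its $\Z^r$-grading. Its spectrum is a product of cones over $Y$, so it is Gorenstein and lc. For the total degree $|a|=\sum a_i$, the variety $J=\Proj B$ is Gorenstein and lc of dimension $3r-1$, with $K_J\sim0$. Put
\[
R=\bigoplus_{|a|=|b|}B_a\otimes B_b=(B\otimes B)^{\Gm}.
\]
Then $Z=\Spec R$ is the cone over $J\times J$, so it is lc, and Cohen-Macaulay away from the vertex. It is not Cohen-Macaulay at the vertex, because $H^{3r-1}(J\times J,\OO)\neq0$.

Let $\tau$ exchange the two factors. Grade $R$ by $M=\{u\in\Z^r:|u|\text{ even}\}\times\Z/2$, using $u=a+b$ and the eigenvalue of $\tau$, and put $H=\Hom(M,\Gm)$. An effective $H$-invariant divisor on $Z$ pulls back to the divisor of an element $g$ of the unique factorization domain $B\otimes B=\Cox(Y^{2r})$. This element is an eigenvector for $\Gm$, for the diagonal torus, and for $\tau$. Since $\tau$ inverts $\Gm$, its $\Gm$-weight is zero. So $g$ is a homogeneous element of $R$, and all invariant divisors on $Z$ are divisors of homogeneous functions.

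Consider the open subset of $Z$ where all $2r$ cone coordinates are nonzero and the two resulting points of $Y^r$ are distinct. Its complement has codimension at least two, and $H$ acts freely on it. It is semistable for any character $\theta$ in the interior of the weight cone. For general $\theta$, the quotient $X=Z/\!/_\theta H$ is therefore a $\Q$-factorial projective variety with $\Cl(X)=M$ and $\Cox(X)=R$ \cite[\S1.6]{ADHL}. Since $R$ is lc, $X$ carries an lc log Calabi-Yau pair by \cite[Thm.~1.1]{KO}.
\end{example}

\begin{thebibliography}{GKKP}

\bibitem[AH]{AH} V. Alexeev and C. Hacon, \emph{Non-rational centers of log canonical singularities}, J. Algebra 369 (2012), 1--15.

\bibitem[Am]{Am} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

\bibitem[AHL]{AHL} M. Artebani, J. Hausen, and A. Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. 146 (2010), 964--998.

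\bibitem[ADHL]{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, and A. Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[Bra]{Bra} L. Braun, \emph{Gorensteinness and iteration of Cox rings for Fano type varieties}, arXiv:1903.07996.

\bibitem[Bro]{Br} M. Brown, \emph{Singularities of Cox rings of Fano varieties}, arXiv:1109.6368.

\bibitem[Ch]{Ch} C.-C. Chou, \emph{On isolated log canonical centers}, arXiv:1304.4173.

\bibitem[Fk]{Fuj} A. Fujiki, \emph{Finite automorphism groups of complex tori of dimension two}, Publ. Res. Inst. Math. Sci. 24 (1988), 1--97.

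\bibitem[Fn]{Fu} O. Fujino, \emph{On isolated log canonical singularities with index one}, arXiv:1107.0513.

\bibitem[GOST]{GOST} Y. Gongyo, S. Okawa, A. Sannai, and S. Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015), 159--182.

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs, and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011), 87--169.

\bibitem[GPa]{GPa} M. Gross and S. Pavanelli, \emph{A Calabi-Yau threefold with Brauer group $(\Z/8\Z)^2$}, arXiv:math/0512182.

\bibitem[GPo]{GP} M. Gross and S. Popescu, \emph{Calabi-Yau threefolds and moduli of abelian surfaces I}, Compos. Math. 127 (2001), 169--228.

\bibitem[HaK]{HaKu} M. Hashimoto and K. Kurano, \emph{The canonical module of a Cox ring}, arXiv:1007.3327.

\bibitem[HP]{HP} A. H\"oring and T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019), 395--419.

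\bibitem[HuK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compos. Math. 43 (1981), 253--276.

\bibitem[KO]{KO} Y. Kawamata and S. Okawa, \emph{Mori dream spaces of Calabi-Yau type and the log canonicity of the Cox rings}, arXiv:1202.2696.

\bibitem[Ko1]{Ko86} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 (1986), 11--42, and 124 (1986), 171--202.

\bibitem[Ko2]{KoS} J. Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem[Ko3]{Ko13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KK]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010), 791--813.

\bibitem[KL]{KL} J. Koll\'ar and M. Larsen, \emph{Quotients of Calabi-Yau varieties}, Progr. Math. 270, Birkh\"auser, 2009, 179--211.

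\bibitem[LS]{LS} A. Liendo and H. S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013), 105--130.

\bibitem[Ni]{Ni} V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections}, J. Soviet Math. 22 (1983), 1401--1475.

\bibitem[Pa]{Pa} S. G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[Ro]{Ro} X. Roulleau, \emph{An atlas of K3 surfaces with finite automorphism group}, arXiv:2003.08985.

\bibitem[Sa1]{Sa90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sa2]{Sa00} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000), 283--331.

\end{thebibliography}
\end{document}
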